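\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem]{thm}
\newtheorem{lemma}{Lemma}
\newtheorem*{criterion}{Stability Criterion}

\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathbb H}
\newcommand{\s}{\mathbb S}
\newcommand{\q}{\mathbb Q}
\newcommand{\qr}{\q_\epsilon^n\times\R}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}

\begin{document}

\title[The Nesting Theorem for CMC Spheres]
{A Short Proof of the Nesting Theorem for Constant Mean Curvature
Spheres of $\h^n\times\R$ and $\s^n\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of de Lima, Elbert and Nelli on the
nesting of the rotational constant mean curvature (CMC) spheres of
$\h^n\times\R$ and $\s^n\times\R$. We write the height of each sphere as an
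integral over a fixed interval of angles, involving one function which is
the same for all the spheres. The theorem then follows from the monotonicity
of this function in the hyperbolic case, and from its values and slopes at
two endpoints in the spherical case. The method also gives short proofs of
their results on stability and isoperimetry. It shows, as they expected, that
the area of the spheres of $\s^n\times\R$ has only one critical point in
every dimension.
\end{abstract}

\maketitle

\section{Introduction}

A compact hypersurface of a Riemannian manifold has constant mean curvature
(CMC) when its area is stationary under deformations that preserve volume. It
is \emph{stable} if the second derivative of the area is nonnegative for all
these deformations. It is \emph{isoperimetric} if it bounds a region whose
boundary area is least among all regions of the same volume. Barbosa,
do Carmo and Eschenburg~\cite{bce} proved that the compact stable
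hypersurfaces of the simply connected space forms are the geodesic spheres.

In $\h^n\times\R$ and $\s^n\times\R$, the role of the geodesic spheres passes
to the rotational CMC spheres. Hsiang and Hsiang~\cite{hsiang} showed that
every isoperimetric region of $\h^n\times\R$ is bounded by one of them.
Pedrosa~\cite{pedrosa} showed that an isoperimetric region of $\s^n\times\R$
is either bounded by one of them or is a slab $\s^n\times[a,b]$. For $n=2$,
Souam~\cite{souam} determined which of these spheres are stable.

De Lima, Elbert and Nelli~\cite{len} studied stability and isoperimetry in
all dimensions. Their work rests on a theorem which says when the spheres lie
one inside another, and which also repairs the uniqueness proof
of~\cite{hsiang}. The purpose of this paper is to give a simpler proof of
that theorem.

We follow the notation of~\cite{len}. Let $n\ge2$, let $\q_{-1}^n=\h^n$ and
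$\q_1^n=\s^n$, and set $C_{-1}=n-1$ and $C_1=0$. Fix $o\in\q_\epsilon^n$. For
$H>C_\epsilon$, let $\Sigma_H\subset\qr$ be the rotational sphere with
nonnormalized mean curvature $H$, axis $\{o\}\times\R$ and lowest point
$(o,0)$. It bounds a compact region $\Omega_H$, and it is symmetric about a
slice $\q_\epsilon^n\times\{h(H)\}$, so its total height is $2h(H)$. For
$C\ge C_\epsilon$, the family $\mathscr F_C:=\{\Sigma_H\,;\,H>C\}$ is
\emph{nested} if $H>H^*>C$ implies $\Omega_H\subset\Omega_{H^*}$.

\begin{restatable}[{\cite[Theorem 1]{len}}]{thm}{nested}\label{th-nested}
For every $n\ge2$, the following statements are true.
\begin{itemize}[parsep=1ex]
\item[\bf A)] The family of all rotational CMC spheres of $\h^n\times\R$ is
nested.
\item[\bf B)] In $\s^n\times\R$, the values of $C$ for which $\mathscr F_C$ is
nested form an interval $[C_{\min},+\infty)$ with $C_{\min}>0$. As $H\to0$,
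the height $h(H)$ tends to $0$, with $h'(H)>0$ for all small $H$, and both
hemispheres of $\Sigma_H$ converge uniformly to $\s^n\times\{0\}$.
\end{itemize}
\end{restatable}

The proof in~\cite{len} differentiates a singular integral with a moving
endpoint. It controls the result by three lemmas, which determine the
convexity of an auxiliary function $\varphi$, the global shape of
$\varphi'/\varphi$, and the sign and the moving zero of a function of two
variables. We integrate instead with respect to the inclination angle
$\theta$ of the profile curve, which gives
\[
h(H)=\int_0^{\pi/2}g\left(\varphi^{-1}\Big(\frac{\sin\theta}{H}\Big)\right)
d\theta,\qquad g:=\frac{\varphi}{\varphi'}.
\]
In $\h^n\times\R$, one substitution shows that $g$ is increasing, which
proves {\bf A}. In $\s^n\times\R$, the function $g$ is smooth on the
\emph{closed} interval $[0,\pi]$, and {\bf B} follows from
$g'(0)>0$, $g(\pi)=0$ and $g'(\pi)<0$. Nothing about the monotonicity of $g$
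away from the endpoints is needed.

The reduction of nesting to the monotonicity of $h$ is taken
from~\cite{len}, as are the functions $\varphi$ and $1/g$. The change of
variable is the classical one for period integrals. Judging from
\cite[Remark 1]{len}, the flawed argument in~\cite{hsiang} starts from a
similar inversion. Our contribution to Theorem~\ref{th-nested} is the direct
treatment of $g$, and the observation that its endpoint data suffice
for~{\bf B}.

The same formula applies to the enclosed volume, and leads to the remaining
results of~\cite{len} in a sharper form. Write $\A(H)$ for the area of
$\Sigma_H$, $\V(H)$ for the volume of $\Omega_H$, and $\omega_k$ for the area
of $\s^k$.

\begin{restatable}{thm}{stability}\label{th-stability}
For every $n\ge2$, the following statements are true.
\begin{itemize}[parsep=1ex]
\item[\bf A)] In $\h^n\times\R$, every $\Sigma_H$ is stable.
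\item[\bf B)] In $\s^n\times\R$, there is $H_0>0$ such that $\A'(H)$ and
$\V'(H)$ have the sign of $H_0-H$. The sphere $\Sigma_H$ is stable if and
only if $H\ge H_0$.
\end{itemize}
\end{restatable}

For $n=2$, this is Souam's theorem \cite[Theorem 2.2]{souam}. For $n>2$,
part~{\bf A} and the existence of stable and unstable ranges are
in~\cite{len}, where the uniqueness of the critical point of $\A$ is left as
a conjecture. We know of no earlier proof of it.

\begin{restatable}{thm}{isoperimetry}\label{th-iso}
Up to ambient isometries, the isoperimetric regions of volume $\V_0>0$ are
as follows.
\begin{itemize}[parsep=1ex]
\item[\bf A)] In $\h^n\times\R$ there is exactly one, and it is a region
$\Omega_H$.
\item[\bf B)] In $\s^n\times\R$ there is a unique $H_1$ with
$\A(H_1)=2\omega_n$. It satisfies $H_1>H_0$, and $\Sigma_H$ is isoperimetric
if and only if $H\ge H_1$. Moreover:
\begin{itemize}
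\item[\rm i)] If $\V_0<\V(H_1)$, the only solution is a region $\Omega_H$ with
$H>H_1$.
\item[\rm ii)] If $\V_0>\V(H_1)$, the only solution is a slab.
\item[\rm iii)] If $\V_0=\V(H_1)$, the solutions are $\Omega_{H_1}$ and a slab.
\end{itemize}
\end{itemize}
\end{restatable}

Theorems~\ref{th-stability} and~\ref{th-iso} together contain
\cite[Theorems 2--4]{len}. For $n=2$, Theorem~\ref{th-iso}-{\bf B} is due to
Pedrosa~\cite{pedrosa}.

Section~\ref{sec-stability} collects the facts on stability that we need,
Section~\ref{sec-lemmas} contains two lemmas on $g$, and
Section~\ref{sec-proofs} contains the proofs of the theorems. \emph{The whole
proof of Theorem~\ref{th-nested} consists of Lemma~\ref{lem-g} and the first
part of Section~\ref{sec-proofs}.} Section~\ref{sec-stability} and
Lemma~\ref{lem-p} serve only the other two theorems.

\section{Stability of CMC hypersurfaces}\label{sec-stability}

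Let $\Sigma$ be a CMC hypersurface which bounds a compact region, with
outward unit normal $N$ and second fundamental form $\sigma$. The sign of $H$
is chosen so that Euclidean spheres have $H>0$. Set
\[
L:=\Delta+\|\sigma\|^2+{\rm Ric}(N),\qquad Q(u,v):=-\int_\Sigma uLv .
\]
We use the following standard facts (see~\cite{bce,souam}). The hypersurface
$\Sigma$ is stable if and only if $Q(u,u)\ge0$ for all
$u\in C^\infty(\Sigma)$ with $\int_\Sigma u=0$. Under a deformation with
normal speed $f$, the derivatives of the enclosed volume, the area and the
mean curvature are, respectively,
\begin{equation}\label{eq-variations}
\int_\Sigma f,\qquad H\int_\Sigma f,\qquad -Lf .
\end{equation}
In particular, $L\langle X,N\rangle=0$ for any Killing field $X$. Finally,
integration by parts gives Jacobi's identity
\begin{equation}\label{eq-jacobi}
Q(\eta v,\eta v)=\int_\Sigma\big(\eta^2\|\nabla v\|^2-v^2\eta L\eta\big).
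\end{equation}

The next statement is an elementary variant of the criterion of
Koiso~\cite{koiso} that is used in~\cite{souam,len}.

\begin{criterion}
Suppose that $f\in C^\infty(\Sigma)$ satisfies $Lf=-1$.
\begin{itemize}[parsep=1ex]
\item[\bf A)] If $\int_\Sigma f\le0$, and $Q$ is nonnegative on a subspace $E$
with $C^\infty(\Sigma)=E\oplus\R f$, then $\Sigma$ is stable.
\item[\bf B)] If $\int_\Sigma f>0$ and $Q(1,1)<0$, then $\Sigma$ is unstable.
\end{itemize}
\end{criterion}

\begin{proof}
We have $Q(u,f)=\int_\Sigma u$ for all $u$. Hence, when $\int_\Sigma u=0$,
\[
Q(u,u)=Q(u+af,u+af)-a^2\int_\Sigma f\qquad\text{for all }a\in\R .
\]
For {\bf A}, choose $a$ so that $u+af\in E$. For {\bf B}, choose $a$ so that
$u:=1-af$ has integral zero.
\end{proof}

\section{Two Technical Lemmas}\label{sec-lemmas}

Put $m:=n-1$. Let $\sin_\epsilon$ and $\cot_\epsilon$ stand for $\sin$ and
$\cot$ if $\epsilon=1$, and for $\sinh$ and $\coth$ if $\epsilon=-1$. On
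$[0,\pi)$ in the first case, and on $[0,+\infty)$ in the second, define
\[
\I(s):=\int_0^s\sin_\epsilon^m u\,du,\qquad
\varphi(s):=\frac{\I(s)}{\sin_\epsilon^m s}
=s\int_0^1\Big(\frac{\sin_\epsilon(xs)}{\sin_\epsilon s}\Big)^m dx .
\]
The last expression shows that $\varphi$ is smooth and odd near $0$, with
$\varphi'(0)=1/n$. Differentiating the quotient, we get
\begin{equation}\label{eq-ode}
\varphi'=1-m\,\varphi\cot_\epsilon s .
\end{equation}

\begin{lemma}\label{lem-g}
We have $\varphi'>0$. Moreover, $\varphi$ and $g:=\varphi/\varphi'$ behave as
follows.
\begin{itemize}[parsep=1ex]
\item[\bf A)] For $\epsilon=-1$, $\varphi$ has range $[0,1/m)$ and $g$ is
strictly increasing.
\item[\bf B)] For $\epsilon=1$, $\varphi$ has range $[0,+\infty)$ and
$\int_0^\pi\varphi=+\infty$. The function $g$ extends smoothly to $[0,\pi]$,
with
\[
g(0)=g(\pi)=0,\qquad g'(0)=1,\qquad g'(\pi)=-1/m .
\]
\end{itemize}
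\end{lemma}

\begin{proof}
For $\epsilon=-1$, the substitution $\sinh u=x\sinh s$ in $\I(s)$ gives
\[
\varphi(s)\coth s=\int_0^1\frac{x^m\,dx}{\sqrt{x^2+(1-x^2)/\cosh^2s}} .
\]
The right side increases strictly with $s$ and tends to $1/m$. So
$\varphi\to1/m$ and, by~\eqref{eq-ode}, $\varphi'$ is positive and
decreasing. Hence $g$ is strictly increasing.

For $\epsilon=1$, the cosine is decreasing, so
\[
\I(s)\cos s\le\int_0^s\sin^mu\cos u\,du=\frac{\sin^ns}{n}.
\]
By~\eqref{eq-ode}, this says that $\varphi'\ge1/n$. The other claims about
$\varphi$ hold because $\varphi(s)\sim\I(\pi)(\pi-s)^{-m}$ as $s\to\pi$. From
$\varphi(0)=0$ we get $g(0)=0$ and $g'(0)=1$. Finally, \eqref{eq-ode} gives
\[
g(s)=\frac{\I(s)\sin s}{\sin^ns-m\,\I(s)\cos s}.
\]
At $s=\pi$ the denominator equals $m\,\I(\pi)\ne0$. Thus $g$ is smooth there,
$g(\pi)=0$ and $g'(\pi)=-1/m$.
\end{proof}

The second lemma will control the volume. It plays no part in
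Theorem~\ref{th-nested}.

\begin{lemma}\label{lem-p}
Let $\epsilon=1$ and $p:=-\varphi g\,(\I g)'$. There is $s_*\in(0,\pi)$ such
that $p$ is negative on $(0,s_*)$, and is positive and increasing on
$(s_*,\pi)$.
\end{lemma}

\begin{proof}
Let a dot denote the operator $\varphi\,d/ds$, and set
\[
y:=\varphi',\qquad q:=\frac{m\varphi^2}{\varphi'\sin^2s}>0,\qquad k:=q-2,
\qquad \nu:=1+\frac2m\in(1,3].
\]
We have $\dot\I=\I$ and $\dot\varphi=y\varphi$. Differentiating
\eqref{eq-ode}, and using $m\varphi\cot s=1-y$, we find
\[
\dot y=y(q+y-1),\qquad \dot g=(1-q)g,\qquad \dot k=q\big(\nu(y-1)-k\big).
\]
In particular, $p=\I g^2k$.

We claim that $w:=\nu(y-1)-3k$ is positive on $(0,\pi)$. As $s\to0$, we have
$y\to1/n$ and $q\to m/n$, so $w\to2(n+1)/n$. At a zero of $w$ we have
$y=1+3k/\nu$, and therefore
\begin{align*}
\dot w&=(\nu+3k)\Big(k+2+\frac{3k}{\nu}\Big)-6k(k+2)\\
&=2\nu+(3-\nu)\Big(\frac{3k^2}{\nu}-k\Big)\ge2\nu-\frac{(3-\nu)\nu}{12}>0 .
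\end{align*}
So $w$ has no first zero, which proves the claim.

Consequently $\dot k=q(w+2k)>2qk$, and
\[
\dot p=\I g^2\big((3-2q)k+\dot k\big)>3p .
\]
This means that $p/\I^3$ is strictly increasing. The function $\I g$ is
positive on $(0,\pi)$ and vanishes at both ends, so $p$ takes both signs.
Hence $p$ has a single zero $s_*$, and it is negative before $s_*$. After
$s_*$, it is the product of the positive increasing functions $\I^3$ and
$p/\I^3$.
\end{proof}

\section{Proofs of Theorems \ref{th-nested}--\ref{th-iso}}\label{sec-proofs}

We first recall the description of $\Sigma_H$ (see \cite{hsiang,pedrosa} or
\cite[Section 4]{len}). Let $s$ be the distance to $o$ in $\q_\epsilon^n$,
and let $t$ be the coordinate of $\R$. A radial graph $t=\phi(s)$ with slope
$\phi'=\tan\theta$ has mean curvature
$(\sin_\epsilon^ms\,\sin\theta)'/\sin_\epsilon^ms$. If the graph is regular
on the axis, this equals $H$ precisely when
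\begin{equation}\label{eq-flux}
\sin\theta=H\varphi(s).
\end{equation}
The lower hemisphere of $\Sigma_H$ is therefore the graph of
\begin{equation}\label{eq-phi}
\phi_H(s)=\int_0^s\frac{H\varphi(u)\,du}{\sqrt{1-H^2\varphi(u)^2}},\qquad
0\le s\le r=r(H):=\varphi^{-1}(1/H).
\end{equation}
The upper hemisphere is its mirror image. Thus $h=\phi_H(r)$ and
\begin{equation}\label{eq-omega}
\Omega_H=\{s\le r,\ \ \phi_H(s)\le t\le2h-\phi_H(s)\}.
\end{equation}

Since $\varphi'>0$, we may solve~\eqref{eq-flux} for $s$. The solution
$s_H(\theta):=\varphi^{-1}(\sin\theta/H)$ is smooth in $(\theta,H)$, and
differentiation of~\eqref{eq-flux} gives
\[
\tan\theta\,ds=g\,d\theta,\qquad \partial_Hs_H=-g/H .
\]
The first identity yields
\begin{equation}\label{eq-h}
h(H)=\int_0^{\pi/2}g(s_H(\theta))\,d\theta .
\end{equation}
The two together yield, for any smooth function $F$,
\begin{equation}\label{eq-derivative}
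\frac{d}{dH}\int_0^{\pi/2}F(s_H(\theta))\,d\theta
=-\frac1H\int_0^{\pi/2}F'g\,d\theta
=-\int_0^{r}\frac{F'\varphi\,ds}{\sqrt{1-H^2\varphi^2}} .
\end{equation}

\nested*

\begin{proof}
If $H>H^*$, then \eqref{eq-phi} gives $r(H)<r(H^*)$ and
$\phi_H\ge\phi_{H^*}$ on $[0,r(H)]$. By~\eqref{eq-omega}, the inequality
$h(H)\le h(H^*)$ then implies $\Omega_H\subset\Omega_{H^*}$. The converse is
seen on the axis. So \emph{$\mathscr F_C$ is nested if and only if $h$ is
nonincreasing on $(C,+\infty)$.}

For $\theta\in(0,\pi/2]$, the point $s_H(\theta)\in(0,r(H)]$ decreases as $H$
increases. By~\eqref{eq-h}, $h$ is decreasing as long as $g$ is increasing on
$[0,r(H)]$. For $\epsilon=-1$ this holds for all $H$, by Lemma~\ref{lem-g},
and {\bf A} is proved.

Let $\epsilon=1$. The same condition holds for large $H$, because $g'(0)=1$
and $r(H)\to0$ as $H\to+\infty$. On the other hand, as $H\to0$ we have
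$s_H(\theta)\to\pi$ for each $\theta\in(0,\pi/2]$. Since $g$ is continuous on
$[0,\pi]$ and $g(\pi)=0$, dominated convergence in~\eqref{eq-h} gives
$h(H)\to0$. As $h>0$, it cannot be nonincreasing on all of $(0,+\infty)$.
Hence the largest interval $(C_{\min},+\infty)$ on which $h$ is nonincreasing
has $0<C_{\min}<+\infty$, and $\mathscr F_C$ is nested exactly when
$C\ge C_{\min}$.

The two hemispheres are graphs over the ball of radius $r(H)$, with values in
$[0,2h(H)]$. Since $r(H)\to\pi$ and $h(H)\to0$ as $H\to0$, both converge
uniformly to $\s^n\times\{0\}$.

It remains to find the sign of $h'$. Since $g'(\pi)=-1/m$, there is
$a\in(0,\pi)$ with $g'\le-1/(2m)$ on $[a,\pi]$. When $H\varphi(a)\le1/2$,
formula~\eqref{eq-derivative} with $F=g$ gives
\[
h'(H)\ge-2\int_0^a|g'|\varphi\,ds+\frac1{2m}\int_a^{r(H)}\varphi\,ds .
\]
The first term is a constant, and $\int_a^\pi\varphi=+\infty$. Therefore
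$h'(H)\to+\infty$ as $H\to0$, which completes the proof of {\bf B}.
\end{proof}

The monotonicity in {\bf B} also holds point by point. For fixed
$s\in(0,\pi)$, \eqref{eq-phi} shows that $\partial_H\phi_H(s)$ is positive and
stays bounded as $H\to0$. So both heights $\phi_H(s)$ and $2h(H)-\phi_H(s)$
are strictly increasing in $H$ for small $H$.

We now turn to stability and isoperimetry.

\stability*

\begin{proof}
The whole sphere $\Sigma_H$ is parametrized by
\[
(\theta,\xi)\in[0,\pi]\times\s^m\longmapsto
\Big(\exp_o\big(s_H(\theta)\xi\big),\ \int_0^\theta g(s_H(\tau))\,d\tau\Big),
\]
and its outward normal is $N=\sin\theta\,\partial_s-\cos\theta\,\partial_t$.
Because $\varphi$ and $g$ are odd, this defines a smooth family of embeddings
of $\s^n$. Let $f$ be its normal speed with respect to $H$.
By~\eqref{eq-variations},
\begin{equation}\label{eq-f}
Lf=-1,\qquad \V'=\int_{\Sigma_H}f,\qquad \A'=H\V' .
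\end{equation}
On the equator $\{\theta=\pi/2\}$, $f$ equals the constant $r'(H)\neq0$. So
$C^\infty(\Sigma_H)=E\oplus\R f$, where $E$ is the space of functions with
mean zero on the equator.

We claim that $Q\ge0$ on $E$. As in~\cite{souam}, we use the Killing fields.
The field $\partial_t$ gives $L\cos\theta=0$. The radial component of a
Killing field of $\q_\epsilon^n$ is constant along the geodesics issuing from
$o$, so these fields give $L(\xi_i\sin\theta)=0$, where $\xi_i$ are the
coordinates of $\xi\in\s^m\subset\R^n$. Since $\Delta_{\s^m}\xi_i=-m\xi_i$,
away from the poles we have
\[
L\sin\theta=\frac{m\sin\theta}{\sin_\epsilon^2s}.
\]
Write $u\in E$ as $u_0+u_1$, where $u_0$ is the average of $u$ under
rotations. Then $u_1$ has mean zero on each parallel, and $Q(u_0,u_1)=0$. As
$u_0$ vanishes on the equator, $u_0=v_0\cos\theta$ with $v_0$ smooth. As
$u_1$ vanishes at the poles, $u_1=v_1\sin\theta$ with $v_1$ bounded, so the
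poles contribute no boundary term to~\eqref{eq-jacobi}. Therefore
\[
Q(u,u)=\int_{\Sigma_H}\cos^2\theta\,\|\nabla v_0\|^2
+\int_{\Sigma_H}\sin^2\theta
\Big(\|\nabla v_1\|^2-\frac{m\,v_1^2}{\sin_\epsilon^2s}\Big).
\]
Each parallel is a round $m$-sphere of radius $\sin_\epsilon s$, on which
$v_1$ has mean zero. The Poincar\'e inequality on the parallels shows that
the last integral is nonnegative, and the claim follows.

By the Stability Criterion, $\Sigma_H$ is stable when $\V'(H)\le0$. For
$\epsilon=-1$ this always holds, by Theorem~\ref{th-nested}, which proves
{\bf A}. For $\epsilon=1$ we have ${\rm Ric}\ge0$ and $\sigma\ne0$, so
$Q(1,1)<0$, and $\Sigma_H$ is unstable when $\V'(H)>0$. In view
of~\eqref{eq-f}, it remains to find the sign of $\V'$ for $\epsilon=1$.

Slicing $\Omega_H$ horizontally gives
\[
\V(H)=2\omega_m\int_0^{\pi/2}(\I g)(s_H(\theta))\,d\theta .
\]
Apply~\eqref{eq-derivative} with $F=\I g$. With $p$ and $s_*$ as in
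Lemma~\ref{lem-p}, we get
\[
\frac{\V'(H)}{2\omega_m}=\int_0^{r}\frac{p\,ds}{g\sqrt{1-H^2\varphi^2}}
=\int_0^{\pi/2}\frac{p(s_H(\theta))}{\sin\theta}\,d\theta .
\]
This is negative if $r(H)\le s_*$. If $r(H)>s_*$, use the angular form for
$p^+:=\max\{p,0\}$ and the radial form for the negative part of $p$:
\[
\frac{\V'(H)}{2\omega_m}
=\int_0^{\pi/2}\frac{p^+(s_H(\theta))}{\sin\theta}\,d\theta
-\int_0^{s_*}\frac{|p|\,ds}{g\sqrt{1-H^2\varphi^2}} .
\]
As $H$ increases, the first integral does not increase, because $p^+$ is
nondecreasing, and the second increases strictly. So $\V'$ is strictly
decreasing for $H<1/\varphi(s_*)$ and negative for $H\ge1/\varphi(s_*)$.
Finally, $\V'$ is positive somewhere, since $0<\V\le2\omega_nh\to0$ as
$H\to0$. Hence $\V'$ has exactly one zero $H_0$, where it passes from
positive to negative.
\end{proof}

For the last theorem we quote three published results. Isoperimetric regions
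of every volume exist in $\qr$, because its isometry group acts
cocompactly~\cite{morgan}. In $\h^n\times\R$, each of them is congruent to
some $\Omega_H$ \cite[Theorems 1 and 2]{hsiang}. In $\s^n\times\R$, each is
congruent to some $\Omega_H$ or to a slab \cite[Theorem 2]{pedrosa}.

\isoperimetry*

\begin{proof}
For $\epsilon=-1$, Theorem~\ref{th-nested} shows that distinct regions
$\Omega_H$ have distinct volumes. This proves {\bf A}.

Let $\epsilon=1$. Each hemisphere projects onto the ball of radius $r(H)$, so
$\liminf_{H\to0}\A(H)\ge2\omega_n$. By Theorem~\ref{th-stability}, it follows
that $\A>2\omega_n$ on $(0,H_0]$, and that $\A$ and $\V$ are strictly
decreasing on $[H_0,+\infty)$. The profile of a hemisphere has length at most
$r+h$, so $\A\le2\omega_m(r+h)$. Also $\V\le2\omega_nh$. As $H\to+\infty$,
$r$ tends to $0$, and so does $h$, by~\eqref{eq-h}. Thus $\A$ and $\V$ tend
to $0$.

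Consequently there is $H_1>H_0$ such that $\A(H)-2\omega_n$ has the sign of
$H_1-H$, and $\V$ maps $[H_1,+\infty)$ bijectively onto $(0,\V(H_1)]$. There
are slabs of every volume, all with boundary area $2\omega_n$, so no
$\Omega_H$ with $H<H_1$ is a solution. For the volume $\V_0$, the only
candidates left are the slab and, if $\V_0\le\V(H_1)$, a single $\Omega_H$
with $H\ge H_1$. Comparing their areas gives {\bf B}.
\end{proof}

\end{document}
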